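\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\varkappa}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\labelenumi}{\arabic{enumi})}

\title{Accelerated propagation for nonlocal monostable equations
on the real line: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Finkelshtein and
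Tkachov which locates the accelerating fronts of monostable equations with
nonsymmetric nonlocal dispersion and heavy tails. It covers local and nonlocal
reactions, and both integrable and front-like initial conditions. The original
proof rests on the hair-trigger effect and on Kesten's bounds for
sub-exponential densities and distributions. We use neither. A long-tailed
function cut off at a low level is almost constant on long intervals. Such
functions grow under the equation up to any level below the stable state, which
gives the lower estimate. The upper estimate follows from H\"older's inequality
applied to their fractional powers.

\textbf{Keywords:} nonlocal diffusion; monostable equation; accelerating front;
long-tailed function; comparison principle

\textbf{2020 Mathematics Subject Classification:} 35B40, 35K57, 47G20, 45G10
\end{abstract}

\section{Introduction}

The subject of this paper is the long-time behavior of solutions to
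\begin{equation}\label{eq:basic}
\begin{cases}
\dfrac{\partial u}{\partial t}=Hu:=\ka\, a*u-mu-u\,Gu, & x\in\R,\ t>0,\\[2mm]
u(x,0)=u_0(x).
\end{cases}
\end{equation}
The constants $\ka,m$ are positive, $a$ is a bounded probability density on
$\R$, not necessarily even, and $*$ is the convolution in $x$. The mapping $G$,
which models competition and may be nonlocal, acts on $E:=L^\infty(\R)$. The
norm of $E$ is denoted by $\|\cdot\|$, inequalities in $E$ hold almost
everywhere, and we write $u(t)$ for $u(\cdot,t)$.

The initial condition is of one of two types:
\begin{gather}
u_0(x)\to0 \ \text{ as } x\to\pm\infty;\tag{C1}\label{C1}\\
u_0(x)\to0 \ \text{ as } x\to\infty,\qquad
\inf_{x\le x_0}u_0(x)>0\ \text{ for some } x_0.\tag{C2}\label{C2}
\end{gather}
To treat them together, we set
\[
\bar a(x):=a(x)\ \text{ in the case \eqref{C1}},\qquad
\bar a(x):=\int_x^\infty a(y)\,dy\ \text{ in the case \eqref{C2}}.
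\]
The words \emph{at infinity} mean $x\to\pm\infty$ in the first case and
$x\to+\infty$ in the second.

The first two assumptions fix the growth rate at $0$ and the positive
stationary state $\theta>0$:
\begin{gather}
\beta:=\ka-m>0;\tag{A1}\label{A1}\\
0=G0\le Gv\le G\theta=\beta\quad\text{for }
v\in E_\theta:=\{v\in E:0\le v\le\theta\}.\tag{A2}\label{A2}
\end{gather}
The others are listed in Section~\ref{sec:assum}. The standard examples are the
logistic equation, $Gv=\frac\beta\theta v$, and its nonlocal version
$Gv=\frac\beta\theta\,a^-*v$, where $a^-$ is a probability density with
$\beta a^-\le\ka a$.

\begin{definition}\label{def:adm}
A bounded Borel function $b:\R\to[0,\infty)$ is called \emph{long-tailed} if it
is continuous and strictly decreasing to $0$ on some $[\rho,\infty)$, $\rho>0$,
and $b(x+y)\sim b(x)$ as $x\to\infty$, for each $y\in\R$. We call $b$
\emph{admissible}
\begin{enumerate}
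\item in the case \eqref{C1}, if $b\in L^1(\R)$ and each of the functions
$b(x)$, $b(-x)$ is long-tailed and satisfies
\begin{equation}\label{eq:dens}
\int_0^x b(x-y)b(y)\,dy=O\bigl(b(x)\bigr),\quad x\to\infty;
\end{equation}
\item in the case \eqref{C2}, if $b$ is long-tailed, non-increasing on $\R$, and
\begin{equation}\label{eq:distr}
-\int_0^x b(x-y)\,db(y)=O\bigl(b(x)\bigr),\quad x\to\infty.
\end{equation}
\end{enumerate}
For an admissible $b$ and large $t$, define $r(t)>\rho$ by
$b(r(t))=e^{-\beta t}$ and, in the case \eqref{C1}, define $l(t)>\rho$ by
$b(-l(t))=e^{-\beta t}$. We put $\La(t):=[-l(t),r(t)]$ in the case \eqref{C1}
and $\La(t):=(-\infty,r(t)]$ in the case \eqref{C2}.
\end{definition}

\begin{theorem}\label{thm:main}
Assume \eqref{A1}--\eqref{A4}, and either \eqref{A5}--\eqref{A8} or
\eqref{Astar}. Let $u_0\in E_\theta\setminus\{0\}$ satisfy \eqref{C1} or
\eqref{C2}, and let $u$ solve \eqref{eq:basic}. Let $b,b_1,b_2$ be admissible
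functions such that
\begin{gather}
b_1\le\max\{\bar a,u_0\}\le b_2\quad\text{on }\R,\label{eq:envelopes}\\
\log b_1\sim\log b_2\sim\log b\quad\text{at infinity}.\label{eq:logs}
\end{gather}
Then, for every $\eps\in(0,1)$, the sets $\La(t)$ defined by $b$ satisfy
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\,\essinf_{x\in\La(t-\eps t)}u(x,t)=\theta,\qquad
\lim_{t\to\infty}\,\esssup_{x\notin\La(t+\eps t)}u(x,t)=0.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains both parts of the theorem of Finkelshtein and
Tkachov \cite[Theorem~1]{FT}. The conclusions are the same, and the hypotheses
are weaker in three respects. The assumptions (A9)--(A10) of \cite{FT} are
dropped, see Section~\ref{sec:assum}. The regularly heavy tails of \cite{FT} are
convex and have exact asymptotics in place of \eqref{eq:dens}--\eqref{eq:distr}.
Finally, \eqref{eq:envelopes} allows the function which dominates $b_1$ to
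depend on $x$; for example, it may be $a$ on the right and $u_0$ on the left.
\end{remark}

\begin{remark}
We have made explicit two hypotheses which are implicit in \cite{FT}. First,
\eqref{A1}--\eqref{A4} are assumed in both alternatives. They are used there to
define $\beta$, $\theta$ and the solution, and they are written out in the
sequel \cite{FKT}.

Secondly, the long tail is a hypothesis in the case \eqref{C2} too. The class
meant in \cite[Remarks 1.5 and 3.2]{FT} consists of tails of sub-exponential
distributions, which satisfy \eqref{eq:distr} and $b(x+y)\sim b(x)$, see
\cite[Lemma~3.2]{FKZ}. The formula printed in \cite[Definition~1.4]{FT}, by
which the integral in \eqref{eq:distr} is equivalent to $2b(-\infty)b(x)$, is
normalized incorrectly and does not by itself force a heavy tail: it holds if
$b(x)=e^{-x}(1+x)^{-2}$ for $x\ge0$ and $b(-\infty)=\frac32$. For long-tailed
functions, \eqref{eq:distr} covers every normalization.
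\end{remark}

Our method is to compare $u$ with \emph{flat} functions, those whose relative
oscillation on long intervals is small. The truncation $v=\min\{\eta,b_j\}$ is
flat for small $\eta$. Since $G$ acts on a flat function almost as on a
constant, such a function grows at a rate close to $\beta$ while it is small,
and at some positive rate until it is close to $\theta$. This gives the lower
estimate, Theorem~\ref{thm:below}. For the upper estimate,
Theorem~\ref{thm:above}, H\"older's inequality improves the crude bound
$a*v\le Dv$ to $a*v^\alpha\le(1+o(1))v^\alpha$ for every $\alpha\in(0,1)$. The
loss in the exponent is absorbed by the $\eps$ in \eqref{eq:main}.

The first of these arguments replaces the hair-trigger theorem \cite{FTh}, which
is built on Weinberger's spreading theory \cite{Wei}, together with the
convexity argument by which \cite{FT} compensates for the drift of the kernel.
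The second replaces Kesten's bounds for distributions \cite{FKZ} and for
densities on the line \cite{FTk}, and their extension in \cite{FT} to
$a^{*k}*u_0$. No result of these works is used in our proofs.

Several ingredients are borrowed. Treating $x$ as a parameter in a slowly
decaying profile goes back to Hamel and Roques \cite{HR} for local diffusion,
and to Garnier \cite{Gar} for heavy-tailed kernels. Sub-solutions of the form
$\min\{\la,e^{\ga t}v\}$ with small $\la$ are used in \cite[Section~4]{FT}.
Comparison with constant states by means of continuity under locally uniform
convergence is in the spirit of \cite{Wei}. Truncated weights, and the loss of a
power $\alpha<1$, occur in the upper estimates of \cite{FTk}, where they are
combined with finer information on sub-exponential tails. What we add is the use
of flat sub-solutions at all levels below $\theta$, and the H\"older step
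\eqref{eq:holder}.

Direct barrier proofs are known in special cases. Bouin, Garnier, Henderson and
Patout \cite{BGHP} treat the local logistic reaction with smooth, even,
eventually log-convex kernels. Hu \cite{Hu} treats local reactions, compactly
supported $u_0$ and even kernels comparable to a power, and locates the front up
to a constant factor, which is sharper than \eqref{eq:main}. These works do not
cover nonsymmetric kernels, a general nonlocal $G$, or the case \eqref{C2}.

\section{Assumptions and properties}\label{sec:assum}

We keep the numbering of \cite{FT}. For some $l_\theta>0$, $p\ge0$ and all
$v,w\in E_\theta$, we require
\begin{gather}
\|Gv-Gw\|\le l_\theta\|v-w\|;\tag{A3}\label{A3}\\
\ka a*v-v\,Gv+pv\le\ka a*w-w\,Gw+pw\quad\text{if } v\le w.\tag{A4}\label{A4}
\end{gather}
The next group of assumptions is:
\begin{gather}
\essinf_{[-\delta,\delta]}a>0\ \text{ for some }\delta>0;\tag{A5}\label{A5}\\
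G\text{ preserves locally uniform convergence of sequences in }E_\theta;
\tag{A6}\label{A6}\\
G\text{ commutes with translations on }E_\theta;\tag{A7}\label{A7}\\
Gs<\beta\ \text{ for each constant }s\in(0,\theta).\tag{A8}\label{A8}
\end{gather}
Here $Gs$ is a constant, by \eqref{A7}. Alternatively, this group may be imposed
on minorants of $H$:
\begin{equation}\tag{A$*$}\label{Astar}
\parbox{0.82\textwidth}{for each $\mu\in(0,\theta)$, there are a probability
density $\tilde a$, a number $\tilde\ka>0$, a mapping $\tilde G$ and
$\tilde\theta\in(\mu,\theta]$ which satisfy \eqref{A1}--\eqref{A8} with the same
$m$, such that the corresponding operator $\tilde H$ obeys $\tilde Hv\le Hv$ for
$0\le v\le\tilde\theta$.}
\end{equation}

In \cite{FT}, the first alternative includes also a finite first moment of $a$,
called (A9), and a further bound on $v\,Gv$, called (A10). The second
alternative there, (A11), is \eqref{Astar} with these two conditions added for
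the minorants.

\begin{remark}\label{rem:A5}
The kernel $a$ satisfies \eqref{A5} under \eqref{Astar} too. Indeed, take
$v=\tilde\theta\1_J$ for a compact interval $J\not\ni0$. Outside $J$, the
inequality $\tilde Hv\le Hv$ reads $\tilde\ka\tilde a*\1_J\le\ka a*\1_J$. Both
sides are continuous, so it holds at $0$. As $J$ is arbitrary,
$\tilde\ka\tilde a\le\ka a$.
\end{remark}

Put $q:=m+p$ and $Nv:=Hv+qv$. By \eqref{A1}--\eqref{A4}, $N$ is monotone on
$E_\theta$ and Lipschitz there with some constant $L$; also $N0=0$ and
$N\theta=q\theta$. The equation \eqref{eq:basic} is equivalent to
\begin{equation}\label{eq:mild}
u(t)=e^{-qt}u_0+\int_0^te^{-q(t-s)}Nu(s)\,ds.
\end{equation}
The right-hand side preserves the set of continuous $E_\theta$-valued functions.
Hence Picard iteration gives a unique solution $u\in C^1([0,\infty);E)$ with
values in $E_\theta$. This is the solution in Theorem~\ref{thm:main}.

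Let $S_tv:=\sum_{k\ge0}\frac{(\ka t)^k}{k!}a^{*k}*v$, where $a^{*0}*v:=v$. Since
$0\le Gu\le\beta$, differentiation in $s\in[0,t]$ shows that
$e^{\ka s}S_{t-s}u(s)$ is non-decreasing and $e^{ms}S_{t-s}u(s)$ is
non-increasing. Thus
\begin{equation}\label{eq:linear}
e^{-\ka t}S_tu_0\le u(t)\le e^{-mt}S_tu_0.
\end{equation}

We need one instance of the standard comparison argument.

\begin{lemma}\label{le:comparison}
Let $0\le v\le u(t_0)$, $\mu\in(0,\theta)$, $\ga>0$ and
$w(t):=\min\{\mu,e^{\ga t}v\}$. If $Hw(t)\ge\ga w(t)$ for all $t\ge0$, then
$u(t_0+t)\ge w(t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We may take $t_0=0$. The function $w$ is Lipschitz in $t$, uniformly in $x$,
with $\partial_tw\le\ga w$ and $w(0)\le u_0$. Therefore
\[
w(t)-e^{-qt}u_0\le\int_0^te^{-q(t-s)}(q+\ga)w(s)\,ds
\le\int_0^te^{-q(t-s)}Nw(s)\,ds.
\]
Moreover, $Nw-Nu\le N(\max\{u,w\})-Nu\le L\|(w-u)^+\|$. Subtracting
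\eqref{eq:mild}, we see that $z(t):=\|(w(t)-u(t))^+\|$ satisfies
$z(t)\le L\int_0^tz(s)\,ds$. By Gronwall's inequality, $z\equiv0$.
\end{proof}

\section{Technical tools}\label{sec:tools}

From now on, the hypotheses of Theorem~\ref{thm:main} are in force. We write
$f\lesssim g$ if $f\le Cg$ with a constant $C$ independent of $x$ and $t$. For
$R>0$, let $I_R:=[-R,R]$ in the case \eqref{C1} and $I_R:=(-\infty,R]$ in the
case \eqref{C2}.

Fix one $\rho$ which serves in Definition~\ref{def:adm} for all the tails of
$b,b_1,b_2$. In the case \eqref{C1}, replace each of these functions on
$(-\rho,\rho)$ by its supremum over $\R$. This is harmless, because we shall use
the lower bound in \eqref{eq:envelopes} only outside $I_\rho$, and
\eqref{eq:dens} only for the integral over $[\rho,x-\rho]$. Now, in both cases,
$b,b_1,b_2$ have positive infima on every $I_R$, and
\begin{equation}\label{eq:level}
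\La(t)=\{x\in\R: b(x)\ge e^{-\beta t}\}\quad\text{for large }t.
\end{equation}

\begin{definition}
Let $n\in\N$. A bounded Borel function $v:\R\to(0,\infty)$ is \emph{$n$-flat} if
\begin{equation}\label{eq:flat}
v(x)\le\Bigl(1+\frac1n\Bigr)v(y)\quad\text{whenever }|x-y|\le n.
\end{equation}
\end{definition}

The class of $n$-flat functions decreases with $n$. It is preserved by
translations and by the operations $v\mapsto cv$ and $v\mapsto\min\{c,v\}$,
where $c>0$.

\begin{lemma}\label{le:flat}
For $j\in\{1,2\}$ and $n\in\N$, there is $\eta>0$ such that
$v:=\min\{\eta,b_j\}$ is $n$-flat. Moreover, $v\le b_j\lesssim v$.
\end{lemma}

\begin{proof}
The tails of $b_j$ are monotone and long. Hence, for a large $R$, the function
$b_j$ satisfies \eqref{eq:flat} whenever $y\notin I_R$, and so does each of its
truncations. Take $\eta:=\inf_{I_R}b_j$. Then $v(y)=\eta\ge v(x)$ for $y\in I_R$
and all $x$. The last claim holds because $b_j$ is bounded.
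\end{proof}

The next lemma is the only place where \eqref{eq:dens} and \eqref{eq:distr} are
used.

\begin{lemma}\label{le:crude}
There is $D\ge1$ such that $a*b_2\le Db_2$ on $\R$.
\end{lemma}

\begin{proof}
Since $a*b_2$ is bounded, it suffices to show that $a*b_2=O(b_2)$ at infinity.
In the case \eqref{C1}, we have $a\le b_2$, and the monotonicity of the tail
gives, for $x>2\rho$,
\[
(a*b_2)(x)\le2\|b_2\|_{L^1}\,b_2(x-\rho)+\int_\rho^{x-\rho}b_2(x-y)b_2(y)\,dy
=O\bigl(b_2(x)\bigr).
\]
The estimate for $x\to-\infty$ follows by reflection.

In the case \eqref{C2}, we have $\bar a\le\min\{1,b_2\}$ everywhere, as $\bar a$
is continuous and $b_2$ is monotone. Apply Fubini's theorem to the finite
measure $\nu:=-db_2$, and split the integral at $0$ and at $x>0$:
\begin{align*}
(a*b_2)(x)&=\int_\R\bar a(x-y)\,\nu(dy)\\
&\le\nu(\R)\,b_2(x)+\int_{(0,x]}b_2(x-y)\,\nu(dy)+b_2(x)
=O\bigl(b_2(x)\bigr).\qedhere
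\end{align*}
\end{proof}

\section{Convergence to positive stationary solution}

First we check that the solution acquires the tail $b_1$.

\begin{lemma}\label{le:seed}
$u(1)\gtrsim b_1$.
\end{lemma}

\begin{proof}
By \eqref{A5} and Remark~\ref{rem:A5}, $a\gtrsim\1_B$, where
$B:=[-\delta,\delta]$. The function $a*u_0$ is continuous and nonzero, so
$a*u_0\gtrsim\1_J$ for some interval $J$. In the case \eqref{C2}, start instead
from $u_0\gtrsim\1_J$ with $J=(-\infty,x_0]$. Each further convolution with $a$
allows us to move the endpoints of $J$ outwards by $\delta/2$. Hence, for every
$R$, there is $k$ with $a^{*k}*u_0\gtrsim\1_{I_R}$.

By \eqref{eq:linear}, $u(1)\gtrsim a^{*k}*u_0$ for each $k$. This proves the
claim on $I_{\rho+\delta}$. It also gives
\[
u(1)\gtrsim a*\1_{I_\delta}+a*u_0\gtrsim\1_B*(\bar a+u_0).
\]
Indeed, $a*\1_{I_\delta}$ equals $\1_B*\bar a$ in the case \eqref{C1}, and it
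equals $\bar a(\cdot-\delta)\ge\frac1{2\delta}\1_B*\bar a$ in the case
\eqref{C2}. Outside $I_{\rho+\delta}$, we have
$\1_B*(\bar a+u_0)\ge\1_B*b_1\ge\delta b_1$, by \eqref{eq:envelopes} and the
monotonicity of the tails of $b_1$.
\end{proof}

Next we show that flat functions grow.

\begin{lemma}\label{le:growth}
Let $\ga\in(0,\beta)$ and $\mu\in(0,\theta)$. There are $\la\in(0,\theta)$ and
$\sigma>0$ such that, for all large $n$ and all $n$-flat $v$,
\begin{enumerate}
\item $Hv\ge\ga v$ if $v\le\la$;
\item $Hv\ge\sigma v$ if $v\le\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v\le\theta$ is $n$-flat, then \eqref{eq:flat} yields
\begin{equation}\label{eq:rate}
Hv\ge\bigl(\beta_n-\|Gv\|\bigr)v,\qquad\text{where }\
\beta_n:=\frac{\ka n}{n+1}\int_{-n}^na(y)\,dy-m\to\beta.
\end{equation}

1) If $v\le\la$, then $\|Gv\|\le l_\theta\la$ by \eqref{A2}--\eqref{A3}. So it
is enough to choose $\la$ with $l_\theta\la<\beta-\ga$.

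2) Suppose first that \eqref{A5}--\eqref{A8} hold. Let $M_n$ be the supremum of
$\|Gv\|$ over all $n$-flat $v\le\mu$. The sequence $M_n$ is non-increasing, and
by \eqref{eq:rate} it suffices to prove that $\lim M_n<\beta$. By \eqref{A7}, we
can choose $n$-flat functions $v_n\le\mu$ with
\[
\esssup_{[0,1]}Gv_n\ge M_n-\frac1n.
\]
Along a subsequence, $v_n(0)\to s\in[0,\mu]$. Since $|v_n(x)-v_n(0)|\le\mu/n$
for $|x|\le n$, this subsequence converges to the constant $s$ locally
uniformly. By \eqref{A6}, $\lim M_n\le Gs$. Finally, $Gs<\beta$ by \eqref{A8},
or by \eqref{A2} if $s=0$.

Under \eqref{Astar}, apply what has just been proved to $\tilde H$, and use
$Hv\ge\tilde Hv$.
\end{proof}

\begin{theorem}\label{thm:below}
For each $\ga\in(0,\beta)$ and $\mu\in(0,\theta)$, there are $c,T>0$ such that
\[
u(t)\ge\min\{\mu,\,ce^{\ga t}b_1\},\qquad t\ge T.
\]
\end{theorem}

\begin{proof}
Fix $\la,\sigma,n$ as in Lemma~\ref{le:growth}. By Lemmas~\ref{le:flat}
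and~\ref{le:seed}, a small multiple $v$ of a truncation of $b_1$ is $n$-flat and
satisfies $b_1\lesssim v\le u(1)$. The functions
$w(t):=\min\{\la,e^{\ga t}v\}$ are $n$-flat, so Lemma~\ref{le:comparison} and
part 1) of Lemma~\ref{le:growth} give $u(1+t)\ge w(t)$ for $t\ge0$.

For a fixed $t$, the functions $\min\{\mu,e^{\sigma s}w(t)\}$, $s\ge0$, are also
$n$-flat. Applying Lemma~\ref{le:comparison} again, now with part 2), we get
\[
u(1+t+s)\ge\min\bigl\{\mu,\ e^{\sigma s}\la,\ e^{\sigma s+\ga t}v\bigr\},
\qquad t,s\ge0.
\]
It remains to fix $s\ge0$ with $e^{\sigma s}\la\ge\mu$ and to put $T:=1+s$.
\end{proof}

\section{Convergence to zero}

\begin{theorem}\label{thm:above}
For each $\ga>\beta$ and $\alpha\in(0,1)$,
\[
u(t)\lesssim e^{\ga t}b_2^\alpha,\qquad t\ge0.
\]
\end{theorem}

\begin{proof}
For $n\in\N$, let $v=\min\{\eta,b_2\}$ be the $n$-flat function from
Lemma~\ref{le:flat}. By Lemma~\ref{le:crude},
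$a*v\le\min\{\eta,Db_2\}\le Dv$, and $D$ does not depend on $n$. Use flatness
for $|y|\le n$, and H\"older's inequality with respect to the measure $a(y)\,dy$
for $|y|>n$:
\begin{equation}\label{eq:holder}
\int_\R a(y)v(x-y)^\alpha\,dy\le\Bigl(1+\frac1n\Bigr)v(x)^\alpha
+\biggl(\int_{|y|>n}a(y)\,dy\biggr)^{1-\alpha}\bigl((a*v)(x)\bigr)^\alpha.
\end{equation}
Thus $a*v^\alpha\le\zeta_nv^\alpha$, where
\[
\zeta_n:=1+\frac1n+D^\alpha\biggl(\int_{|y|>n}a(y)\,dy\biggr)^{1-\alpha}\to1,
\qquad n\to\infty.
\]
Fix $n$ with $\ka\zeta_n-m\le\ga$. Since
$u_0\le b_2\lesssim v\lesssim v^\alpha$, it follows from \eqref{eq:linear} that
\[
u(t)\lesssim e^{-mt}S_tv^\alpha\le e^{(\ka\zeta_n-m)t}v^\alpha
\le e^{\ga t}b_2^\alpha.\qedhere
\]
\end{proof}

The main result follows from the two estimates.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\alpha\in(0,1)$ with $\alpha^3(1+\eps)>1$; then also $\alpha^2>1-\eps$.
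By \eqref{eq:logs}, $b^{1/\alpha}\le b_1$ and $b_2\le b^\alpha$ outside some
$I_R$. On $I_R$, the three functions are bounded and have positive infima. Hence
$b^{1/\alpha}\lesssim b_1$ and $b_2\lesssim b^\alpha$ on $\R$.

On $\La(t-\eps t)$, by \eqref{eq:level},
\[
e^{\alpha\beta t}b_1\gtrsim
\exp\Bigl(\frac{\beta t}{\alpha}\bigl(\alpha^2-(1-\eps)\bigr)\Bigr)\to\infty,
\qquad t\to\infty.
\]
So, for each $\mu\in(0,\theta)$, Theorem~\ref{thm:below} with $\ga=\alpha\beta$
gives $\mu\le u(t)\le\theta$ on this set for all large $t$. This is the first
limit in \eqref{eq:main}.

Outside $\La(t+\eps t)$, Theorem~\ref{thm:above} with $\ga=\beta/\alpha$ and
\eqref{eq:level} give
\[
u(t)\lesssim e^{\beta t/\alpha}b^{\alpha^2}\le
\exp\Bigl(\frac{\beta t}{\alpha}\bigl(1-\alpha^3(1+\eps)\bigr)\Bigr)\to0,
\qquad t\to\infty,
\]
which is the second.
\end{proof}

\end{document}
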